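# Non-splitting of isolated singularities in mixed and positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Gabrielov, Lazzeri and Lê, an isolated critical point of a holomorphic function cannot break into several critical points with one and the same critical value. We decide the corresponding question over a discrete valuation ring of residue characteristic $p>0$. In mixed characteristic the theorem holds for every $p$ and in every dimension. In equal characteristic it holds when the nearby critical points are tame, and it fails in general: the least Milnor number of a counterexample is $p+1$ for odd $p$ and $4$ for $p=2$. Over a field we prove a version for arbitrary perverse sheaves, in which the number of nearby points is bounded by the number of local branches of the singular support.

**Contents.** 1. Introduction. 2. Vanishing cycles in families. 3. Extension of sections. 4. Non-splitting.

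## 1 Introduction

Let $O$ be a complete discrete valuation ring with algebraically closed residue field $k$ and fraction field $K$. Let $X$ be a smooth $O$-scheme of relative dimension $n\geq1$, let $f$ be a function on $X$, and let $x\in X(k)$ be an isolated critical point of $f_k$. If $x_1,\dots,x_r\in X(\bar K)$ are the critical points of $f_{\bar K}$ specializing to $x$, then the Milnor numbers satisfy
$$\mu(x)=\mu(x_1)+\cdots+\mu(x_r).$$
We call $f$ *concentrated* at $x$ if $f(x_1)=\cdots=f(x_r)$. This means that the whole Milnor number stays on one level hypersurface.

For complex analytic families, this condition forces $r=1$. Gabrielov [Ga] and Lazzeri [Laz] deduce this from the irreducibility of the discriminant, through the connectedness of the Dynkin diagram. Lê [Lê] deduces it from A'Campo's theorem [A] on the Lefschetz number of the monodromy.

These proofs do not apply when $k$ has characteristic $p>0$. A disc then has wild coverings, and the Milnor number is no longer a Betti number. Instead, Deligne's formula [D1] reads
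$$\mu(x)=\dim V_x+\operatorname{Sw}V_x,$$
where $V_x$ is the space of vanishing cycles and $\operatorname{Sw}$ is the Swan conductor. We call a critical point *tame* if its Swan conductor is zero. See [Gr] for a survey of singularities in characteristic $p$. We know of no earlier non-splitting theorem in positive residue characteristic, beyond what spreading out gives for large $p$.

**Theorem 1.1** (Theorem 4.2.1 and Example 4.3.1). *Assume that $f$ is concentrated at $x$.*

1. *If $K$ has characteristic $0$, then $r=1$ and $x$ is tame.*
2. *If $K$ has characteristic $p>0$ and $x_1,\dots,x_r$ are tame, the same conclusions hold.*
3. *If $K$ has characteristic $p>0$ and $r\geq2$, then $\mu(x)\geq p+1$ for odd $p$, and $\mu(x)\geq4$ for $p=2$. Both bounds are attained.*

Thus, when two singular points of a $p$-adic hypersurface reduce to the same isolated critical point, the total Milnor number increases strictly. In particular, constancy of the Milnor number forces the singular points to be unramified.

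**Corollary 1.2** (Corollary 4.2.2). *Let $M$ be a connected normal noetherian scheme with function field of characteristic $0$, and let $f$ be a function on a smooth $M$-scheme. Assume that its relative critical scheme $Z$ is finite over $M$ and lies set-theoretically in $\{f=0\}$. Then $Z_{\rm red}$ is finite étale over $M$.*

The proof also applies to a perverse sheaf $\mathcal F_0$ on a smooth $k$-scheme $X_0$, with $X=X_0\times_kO$. Critical points are then replaced by *characteristic points*, where $df$ lies in the singular support $SS(\mathcal F_0)$ of [Be]. A *branch* is a point of the normalization of $SS(\mathcal F_0)$ above $df_k(x)$.

**Theorem 1.3** (Theorem 4.1.1). *Let $x$ be an isolated characteristic point. Assume that the characteristic points $x_1,\dots,x_r$ specializing to $x$ are tame and have the same image under $f$. Then $x$ is tame, and $r$ is at most the number of branches of $SS(\mathcal F_0)$ at $df_k(x)$.*

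Theorem 4.1.1 also has a form in which only one of the $x_i$ is tame. For singular complex spaces, a non-coalescence theorem under the different hypothesis $f\in\mathfrak m_x^2$ is proved in [GLN].

The proof has three steps.

- We unfold $f$. The vanishing cohomology becomes a sheaf $\mathcal P$ on a regular local scheme $S$, lisse outside a discriminant. Artin vanishing and the Milnor formula show that $\mathcal P$ is a direct sum indexed by the $x_i$ near one non-closed point of $S$.
- We extend the projector onto a tame summand to the whole complement of the discriminant. We do this first on a two-dimensional slice, and then on $S$ by Grothendieck's connectedness theorem. This replaces the choice of paths in the complex proofs.
- We show that a branch containing two of the $x_i$ is incompatible with such a projector. The use of an irreducible discriminant here is the idea of Gabrielov and Lazzeri.

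These steps occupy Sections 2, 3 and 4.1 respectively. Section 4.2 treats constant coefficients, and Section 4.3 gives examples showing that the hypotheses are needed.

### Notation and Conventions

1. The ring $O$ is as above, $T=\operatorname{Spec}O$, and $\bar K$ is an algebraic closure of $K$. The characteristic of $k$ may be $0$.
2. Coefficients lie in a finite field $\Lambda$ whose characteristic is invertible in $k$.
3. Geometric points have algebraically closed residue fields. We write $Y_{(y)}$ for the strict localization of $Y$ at $y$.
4. For a representation $V$ of an inertia group, $\operatorname{dimtot}V=\dim V+\operatorname{Sw}V$. We have $\operatorname{Sw}V=0$ if and only if wild inertia acts trivially.

## 2 Vanishing cycles in families

### 2.1 Nearby cycles over a general base

Let $\varphi\colon Y\to Q$ be a morphism of schemes of finite type over $T$, and let $\mathcal G\in D^b_c(Y,\Lambda)$. For a geometric point $w$ of $Y$ with image $s$, define complexes on $Q_{(s)}$ by
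$$\Psi_w=R\varphi_{(w)*}\mathcal G,\qquad \Phi_w=\operatorname{Cone}(\mathcal G_w\to\Psi_w).$$
Here $\varphi_{(w)}\colon Y_{(w)}\to Q_{(s)}$ is the induced morphism, and $\mathcal G_w$ is regarded as a constant complex. We use the following known result.

**Proposition 2.1.1** ([O, Proposition 6.1], [S, Proposition 2.8]). *Assume that $\varphi$ is universally locally acyclic relative to $\mathcal G$ outside a closed subscheme $\Sigma$ quasi-finite over $Q$.*

1. *The complexes $\Psi_w$ and $\Phi_w$ are constructible, and their formation commutes with base change on $Q$. In particular, for a geometric point $\delta$ of $Q_{(s)}$,*
$$(\Psi_w)_\delta=R\Gamma(Y_{(w)}\times_{Q_{(s)}}\delta,\mathcal G).$$
2. *Let $w_1,\dots,w_m$ be the points of $\Sigma_{(w)}$ above $\delta$. Restriction to the $Y_{(w_j)}$ induces an isomorphism on $Q_{(\delta)}$*
$$\operatorname{Cone}\bigl((\Phi_w)_\delta\to\Phi_w|_{Q_{(\delta)}}\bigr)\xrightarrow{\ \sim\ }\bigoplus_j\Phi_{w_j}.\tag{2.1.1}$$

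In [S], assertion 2 is written stalkwise, as a distinguished triangle.

### 2.2 The Milnor formula

We treat two situations together. In each, $\mathcal F$ is a complex on $X$ and $C\subset T^*(X/T)$ is a closed conical subset.

- **(a)** $\mathcal F=\Lambda[n]$ and $C$ is the zero section.
- **(b)** $O=k[[t]]$, $X=X_0\times_kT$, the complex $\mathcal F$ is the pull-back of a perverse sheaf $\mathcal F_0$ on $X_0$, and $C=SS(\mathcal F_0)\times_kT$.

Let $CC$ be the cycle $[C]$ in (a), and the pull-back of the characteristic cycle of $\mathcal F_0$ in (b). It is effective with support $C$ [S, Proposition 5.14]. Its components are flat over $T$ of relative dimension $n$. The morphism $X\to T$ is universally locally acyclic relative to $\mathcal F$, by smoothness in (a) and by [D2, Corollaire 2.16] in (b).

Let $h$ be a function on a geometric fiber of $X$, and let $w$ be an isolated point of $dh^{-1}(C)$. The vanishing cycles of $\mathcal F$ for $h-h(w)$ are supported at $w$ in a neighborhood of $w$. They are perverse after a shift by $-1$ [I, Corollaire 4.6]. Their stalk at $w$ is therefore a single inertia representation $V_w$, placed in degree $-1$. The Milnor formula ([D1], [S, Theorem 5.9]) says that
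$$\operatorname{dimtot}V_w=(CC,dh)_w>0.\tag{2.2.1}$$
We call $w$ *tame* if $\operatorname{Sw}V_w=0$.

Fix a function $f$ on $X$, put $Z=df^{-1}(C)$, and let $x$ be an isolated point of $Z_k$. Then $Z_{(x)}$ is finite over $T$ and open in $Z$. Let $x_1,\dots,x_r$ be its $\bar K$-points. As before, $f$ is *concentrated* at $x$ if the values $f(x_i)$ are equal.

**Lemma 2.2.1.** *We have $\operatorname{dimtot}V_x=\sum_i\operatorname{dimtot}V_{x_i}$. In particular, $r\geq1$.*

*Proof.* Consider the Koszul complex of $n$ local equations of the section $df$ on a component of $C$, localized at $df(x)$. It consists of flat $O$-modules, and its cohomology is finite over $O$. Its Euler characteristics over $k$ and over $K$ are therefore equal. These are the intersection number at $x$ and the sum of the intersection numbers at the $x_i$. Now apply (2.2.1). ∎

### 2.3 The unfolding

Shrink $X$, or $X_0$ in case (b), so that it is affine with étale coordinates $v_1,\dots,v_n$. Let $g$ be a function on $X$; it will be chosen in Section 4.1. Put
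$$B=\operatorname{Spec}O[\xi_1,\dots,\xi_n,\lambda],\qquad Y=X\times_TB,\qquad F=f+\sum_j\xi_jv_j+\lambda g.$$
Let $Q=\mathbf A^1_B$, with coordinate $z$, and let $\varphi=(F,\operatorname{pr})\colon Y\to Q$. Let $\mathcal G$ be the pull-back of $\mathcal F$ to $Y$.

The map $(d_{X/T}F,\lambda)$ is an isomorphism $Y\to T^*(X/T)\times\mathbf A^1$. Let $\Sigma$ be the inverse image of $C\times\mathbf A^1$, so that
$$\Sigma\simeq C\times\mathbf A^1.\tag{2.3.1}$$
We regard $X$ as the subscheme $\xi=\lambda=0$ of $Y$. Then $\Sigma\cap X=Z$.

**Lemma 2.3.1.** *Outside $\Sigma$, the morphism $\varphi$ is universally locally acyclic relative to $\mathcal G$.*

*Proof.* In (a) it is smooth there. In (b), the function $F$ is a finite linear combination of functions on $X_0$, with coefficients in $\Gamma(B,\mathcal O_B)$. Hence $\varphi$ is a base change of a linear family
$$(H,\operatorname{pr})\colon X_0\times\mathbf A^m_k\to\mathbf A^1_k\times\mathbf A^m_k.$$
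Suppose that the pull-back of a covector $\alpha\,dz+\beta$ lies in $SS(\mathcal F_0)\times0$, at a point where $d_{X_0}H\notin SS(\mathcal F_0)$. Then $\alpha=0$, and hence $\beta=0$. So the family is transversal to the singular support at such points. It is therefore universally locally acyclic there ([Be], [S, Section 4]). ∎

The scheme $\Sigma$ is quasi-finite over $B$ at $x$. From now on we work in an open neighborhood of $x$ where it is quasi-finite over $B$. This neighborhood contains the $x_i$.

For a geometric point $w$ of $\Sigma$, let $S_w$ and $B_w$ be the strict localizations of $Q$ and $B$ at its images. The scheme $\Sigma_{(w)}$ is finite over $B_w$. Its image $\Delta_w\subset S_w$ is thus closed and finite over $B_w$. Put
$$\mathcal P_w=\mathcal H^{-1}\Phi_w.$$

**Proposition 2.3.2.**

1. *The complex $\Phi_w$ is concentrated in degree $-1$. On $S_w\setminus\Delta_w$, the sheaf $\mathcal P_w$ is lisse of rank $\dim V_w$.*
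2. *Let $\delta$ be a geometric point of $\Delta_w$, let $b$ be its image in $B_w$, and let $w_1,\dots,w_m$ be the points of $\Sigma_{(w)}$ above $\delta$. Let $u$ be a geometric generic point of the strict localization of $\mathbf A^1_b$ at $\delta$. There is an exact sequence of inertia representations*
$$0\to(\mathcal P_w)_\delta\to(\mathcal P_w)_u\to\bigoplus_jV_{w_j}\to0.\tag{2.3.2}$$
*In particular, the first arrow is not surjective.*

*Proof.* By (2.1.1), the specialization maps of $\Phi_w$ are isomorphisms outside $\Delta_w$. Hence $\Phi_w$ is lisse on the connected scheme $S_w\setminus\Delta_w$. By base change, its stalk at a geometric generic point of the closed fiber of $S_w\to B_w$ is $V_w[1]$. This proves 1 outside $\Delta_w$.

Let $\delta$ be as in 2. Since $\Delta_w$ is finite over $B_w$, the point $u$ lies outside it. Proposition 2.1.1 gives a distinguished triangle
$$(\Phi_w)_\delta\to(\mathcal P_w)_u[1]\to\bigoplus_jV_{w_j}[1]\to.$$
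It therefore suffices to prove that $(\Phi_w)_\delta$ lies in degrees $\leq-1$.

Put $W=Y_{(w)}\times_{B_w}b$. The Milnor fiber $W_\delta=Y_{(w)}\times_{S_w}\delta$ is closed in $W$; let $j$ be the inclusion of its complement. Local acyclicity of $Y\to B$ gives $R\Gamma(W,\mathcal G)=\mathcal G_w$. Consequently
$$(\Phi_w)_\delta=R\Gamma(W,j_!j^*\mathcal G)[1].$$

The pair $(W,W_\delta)$ is a filtered limit of pairs consisting of an affine scheme étale over $Y_b$ and a closed subscheme. On each of these, $\mathcal G$ is perverse, so $j_!j^*\mathcal G$ lies in ${}^pD^{\leq0}$. Artin vanishing [BBD, Théorème 4.1.1] shows that its cohomology vanishes in positive degrees. Passing to the limit proves the claim.

Finally, $m\geq1$ and each $V_{w_j}$ is nonzero by (2.2.1). ∎

Now assume that $f$ is concentrated at $x$. A finite extension of $O$ changes neither the $x_i$ nor their vanishing cycles. We may therefore assume that $x_i\in X(O)$ and, after subtracting a constant, that $f(x_i)=0$.

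Write $S,\Delta,\mathcal P$ for $S_x,\Delta_x,\mathcal P_x$, and put
$$U=S\setminus\Delta,\qquad \mathcal L=\mathcal P|_U,\qquad D=\{\xi=\lambda=0\}\subset S.$$
The scheme $D$ is the strict localization of $\mathbf A^1_O$ at the origin of the closed fiber. Set-theoretically,
$$\Delta\cap D=\{z=0\}.\tag{2.3.3}$$
Let $y$ be the $\bar K$-point of this section. The points of $\Sigma_{(x)}$ above $y$ are $x_1,\dots,x_r$, and $S_{x_i}=S_{(y)}$. Write $\Delta_i$ and $\mathcal P_i$ for $\Delta_{x_i}$ and $\mathcal P_{x_i}$.

**Corollary 2.3.3.** *We have*
$$\dim\mathcal P_y=\sum_i\operatorname{Sw}V_{x_i}-\operatorname{Sw}V_x.\tag{2.3.4}$$
*If this number is zero, then*
$$\mathcal P|_{S_{(y)}}\simeq\bigoplus_i\mathcal P_i.\tag{2.3.5}$$

*Proof.* By (2.3.2), we have $\dim\mathcal P_y=\dim V_x-\sum_i\dim V_{x_i}$. Lemma 2.2.1 turns this into (2.3.4). If it vanishes, then $(\Phi_x)_y=0$, and (2.1.1) gives (2.3.5). ∎

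By base change, $\mathcal P_y[1]$ is the stalk at $x$ of the vanishing cycles of the hypersurface $\{f=0\}\to T$ with coefficients in $\mathcal F$.

## 3 Extension of sections

### 3.1 A consequence of the connectedness theorem

We use Grothendieck's connectedness theorem in the following form ([SGA2, XIII, Théorème 2.1], [HH, Theorem 3.3]). Let $A$ be a complete noetherian local domain of dimension $d$, and let $\mathfrak a$ be a proper ideal generated by at most $d-2$ elements. Then the punctured spectrum of $A/\mathfrak a$ is connected. The same holds for an excellent normal local ring, since its completion is a domain.

**Proposition 3.1.1.** *Let $S$ be an excellent regular strictly local scheme, and let $D\subset S$ be a regular closed subscheme of dimension $2$. Let $U\subset S$ be open, and assume that $D\setminus U$ is irreducible of dimension $1$, with geometric generic point $y$.*

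*Let $\mathcal M$ be a locally constant sheaf of finite sets on $U$. Suppose that two sections*
$$\alpha\in\Gamma(U\cap D,\mathcal M),\qquad \beta\in\Gamma(U\times_SS_{(y)},\mathcal M)$$
*agree on $(U\cap D)\times_SS_{(y)}$. Then they are restrictions of a section over $U$.*

*Proof.* Represent $\mathcal M$ by a finite étale $U$-scheme. The domains of $\alpha$ and $\beta$ are connected, and the scheme on which they agree is nonempty. So both sections factor through one connected component $U'$. We must show that $U'\to U$ has degree one.

Let $S'$ be the normalization of $S$ in $U'$. It is finite over the henselian scheme $S$, and is therefore local, normal and excellent. Its closed subscheme $D'=S'\times_SD$ is defined by $\dim S-2$ equations. By the connectedness theorem, the punctured spectrum of $D'$ is connected.

Since $D$ and $S_{(y)}$ are normal, the sections extend to sections
$$\bar\alpha\colon D\to D',\qquad \bar\beta\colon S_{(y)}\to S'\times_SS_{(y)}.$$
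They agree at the generic point of $D_{(y)}$, and hence at $y$.

The scheme $S'\times_SS_{(y)}$ is normal, so it is a disjoint union of integral schemes finite over $S_{(y)}$. The section $\bar\beta$ is an isomorphism onto one of them. It follows that $S'\to S$ is étale at $\bar\alpha(y)=\bar\beta(y)$.

Every non-closed point of $D$ either belongs to $U$ or is the image of $y$. Hence $D'\to D$ is étale along $\bar\alpha$ away from the closed point. The image of $\bar\alpha$ is thus open and closed in the punctured spectrum of $D'$, and so it contains all of it. Therefore $U'\to U$ has degree one. ∎

### 3.2 Tame direct summands

In this subsection, $D$ is the strict localization of $\mathbf A^1_O$ at the origin of the closed fiber, and $D^\times=D\setminus\{z=0\}$. Let $y$ be the $\bar K$-point of $\{z=0\}$, and let $I$ be the inertia group at $y$. A lisse sheaf $\mathcal L$ on $D^\times$ defines a representation $L$ of $I$.

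**Proposition 3.2.1.** *Assume that the Swan conductors of $\mathcal L$ at $z=0$ on the closed fiber and on the geometric generic fiber are equal. Let $e$ be an $I$-equivariant projector of $L$ with tame image. Then $e$ extends to an endomorphism of $\mathcal L$ over $D^\times$.*

*Proof.* Suppose first that $K$ has characteristic $0$. Then $\mathcal L$ is tamely ramified along $z=0$. By Abhyankar's lemma [SGA1, XIII, 5.2–5.3], it is trivialized by a Kummer covering $z^{1/m}$, with $m$ invertible in $k$. The group $I$ maps onto the Galois group of this covering, so $e$ extends.

Suppose that $K$ has characteristic $p>0$. The group $I$ acts on $eL$ through a group $\mu_m$ with $p\nmid m$. The covering $z^{1/m}$ therefore defines a lisse sheaf $\mathcal K$ on $D^\times$ with associated representation $eL$. Let $\mathcal M$ be either of the mutually dual sheaves
$$\mathcal Hom(\mathcal K,\mathcal L),\qquad\mathcal Hom(\mathcal L,\mathcal K).$$
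On both geometric fibers, its Swan conductor is $\operatorname{rank}\mathcal K\cdot\operatorname{Sw}\mathcal L$.

Spread $\mathcal M$ out to the complement of $z=0$ in an étale neighborhood of the origin, and let $j$ be the inclusion of this complement. The theorem of Deligne and Laumon [Lau, Théorème 2.1.1] says that constancy of the total dimension makes $j_!\mathcal M$ and $j_!\mathcal M^\vee$ universally locally acyclic over $T$. Relative duality preserves universal local acyclicity [LZ, Theorem 2.16], so $Rj_*\mathcal M$ has this property too.

The cone of $j_!\mathcal M\to Rj_*\mathcal M$ is then locally acyclic over $T$ and supported on the section $z=0$. Its cohomology sheaves on this section are therefore constant. Comparing the two stalks in degree $0$ gives
$$\Gamma(D^\times,\mathcal M)\xrightarrow{\ \sim\ }M^I,$$
where $M$ is the representation associated with $\mathcal M$. Hence the projection $L\to eL$ and the inclusion $eL\to L$ extend over $D^\times$. Their composite extends $e$. ∎

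## 4 Non-splitting

### 4.1 Branches of the singular support

We return to the situations (a) and (b). Let $C^\nu\to C$ be the normalization. In (a) it is the identity. In (b) it is the base change of the normalization of $SS(\mathcal F_0)$, because $k$ is perfect. In both cases it commutes with finite extensions of $O$.

A *branch* is a point $a\in C^\nu(k)$ above $df(x)$. We say that $a$ *carries* $x_i$ if some point of $C^\nu(\bar K)$ above $df(x_i)$ specializes to $a$. Since $C^\nu\to C$ is finite and surjective, every $x_i$ is carried by some branch.

**Theorem 4.1.1.** *In either situation, assume that $f$ is concentrated at $x$.*

1. *We have $\operatorname{Sw}V_x\leq\sum_i\operatorname{Sw}V_{x_i}$.*
2. *Assume that equality holds and that $x_1$ is tame. Then a branch carrying $x_1$ carries no other $x_i$.*
3. *Assume that all the $x_i$ are tame. Then $x$ is tame, and $r$ is at most the number of branches.*

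*Proof.* Assertion 1 follows from (2.3.4). Under the hypothesis of 3, both sides of the inequality in 1 are zero, so 2 applies to every $x_i$. Thus 3 follows from 1 and 2.

To prove 2, suppose that a branch $a$ carries both $x_1$ and $x_2$. After a finite extension of $O$, there are sections $a_1,a_2\in C^\nu(O)$ through $a$ above $df(x_1)$ and $df(x_2)$. We may also assume that $x_i\in X(O)$ and $f(x_i)=0$ for all $i$.

*Step 1. Choice of the unfolding.* Let $\mathfrak m_i$ be the maximal ideal of $\mathcal O_{X_K,x_i}$, and let $J\subset\mathcal O_{X_K,x_1}$ be the ideal of $Z_K$. Choose $b$ with $\mathfrak m_1^b\subset J$. By the Chinese remainder theorem, after clearing denominators, there are a function $g$ on $X$ and a nonzero $c\in O$ such that
$$g\equiv c\pmod{\mathfrak m_1^{b+2}},\qquad g\in\mathfrak m_2^2.$$
We form the unfolding of Section 2.3 with this $g$.

The coefficients of $dg$ lie in $\mathfrak m_1J$. Hence, in the local ring of $X_K\times\mathbf A^1$ at $(x_1,0)$, the equations of $\Sigma\cap\{\xi=0\}$ are congruent to generators of $J$ modulo $\mathfrak m_1J$. By Nakayama's lemma, they generate the same ideal as $J$. Near $x_1$, the set $\Sigma\cap\{\xi=0\}$ is therefore the line $\{x_1\}\times\mathbf A^1$. On this line $F=c\lambda$, so
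$$\Delta_1\cap\{\xi=0\}\subset\{z=c\lambda\}.\tag{4.1.1}$$

*Step 2. A projector over $U$.* By Corollary 2.3.3, we have $\mathcal P|_{S_{(y)}}=\bigoplus_i\mathcal P_i$. Let $e_1$ be the projector onto $\mathcal P_1$.

By (2.3.3), we have $U\cap D=D^\times$. The sheaf $\mathcal L|_{D^\times}$ gives the inertia representation $V_x$ on the closed fiber and $\bigoplus_iV_{x_i}$ on the geometric generic fiber. Their Swan conductors are equal, and the image $V_{x_1}$ of $e_1$ is tame. By Proposition 3.2.1, the restriction of $e_1$ to the generic point of $D_{(y)}$ extends over $D^\times$.

We apply Proposition 3.1.1 to $\mathcal End(\mathcal L)$. It yields an endomorphism $e$ of $\mathcal L$ over $U$ whose restriction to $U\times_SS_{(y)}$ is $e_1$.

*Step 3. Descent of $\Delta_1$.* For a geometric point $\delta$ of $S$, specialization maps the constant sheaf with value $\mathcal P_\delta$ to $\mathcal L$ over the connected scheme $U\times_SS_{(\delta)}$. Call $\delta$ *marked* if the image of this map does not contain $e\mathcal L$. This property depends only on the point of $S$ underlying $\delta$.

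Suppose that $\delta$ is a geometric point of $S_{(y)}$. By the direct sum decomposition, $\delta$ is marked exactly when the specialization map of $\mathcal P_1$ at $\delta$ is not surjective. By Proposition 2.3.2, this happens exactly when $\delta\in\Delta_1$. We conclude:

$(*)$ *If two points of $S_{(y)}$ have the same image in $S$, and one lies in $\Delta_1$, then so does the other.*

*Step 4. Conclusion.* Let $N$ be the strict localization of $C^\nu\times\mathbf A^1$ at $(a,0)$. It is normal and local, hence integral. By (2.3.1), it maps to $\Sigma_{(x)}$.

For $i=1,2$, let $N_i$ be the strict localization of $N$ at the $\bar K$-point $(a_i,0)$. It is integral, and we have morphisms
$$N_i\to\Sigma_{(x_i)}\to S_{(y)}.$$
Let $\delta_i\in S_{(y)}$ be the image of its generic point. Since $N_i\to N$ is flat, both generic points map to the generic point of $N$. Thus $\delta_1$ and $\delta_2$ have the same image in $S$.

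We have $\delta_1\in\Delta_1$, so $(*)$ gives $\delta_2\in\Delta_1$. As $\Delta_1$ is closed, it contains the whole image of $N_2$.

Since $dg(x_2)=0$, the line $\{a_2\}\times\mathbf A^1$ maps to the line in $\Sigma$ with base point $x_2$, with $\xi=0$, and with $\lambda$ arbitrary. On this line $F=0$. Hence $\Delta_1$ contains a point where $z=0$, $\xi=0$ and $\lambda\neq0$. This contradicts (4.1.1), because $c$ is invertible on $S_{(y)}$. ∎

### 4.2 Constant coefficients

In situation (a), formula (2.2.1) reads $\operatorname{dimtot}V_w=\mu(w)$, and there is exactly one branch.

**Theorem 4.2.1.** *In situation (a), assume that $f$ is concentrated at $x$.*

1. *If all the $x_i$ are tame, then $r=1$ and $x$ is tame. This applies whenever $K$ has characteristic $0$.*
2. *If $K$ has characteristic $p>0$ and $r\geq2$, then $\mu(x_i)\geq p$ for some $i$. Consequently $\mu(x)\geq p+1$. For $p=2$ we have $\mu(x)\geq4$.*

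*Proof.* 1. This is Theorem 4.1.1.3. Over a field of characteristic $0$, wild inertia is trivial.

2. The assertion does not involve $\Lambda$. By Dirichlet's theorem, we may take $\Lambda=\mathbf F_\ell$ with $\ell$ a primitive root modulo $p$.

By 1, some $x_i$ is not tame, so an element of order $p$ acts nontrivially on $V_{x_i}$. The $p$-th cyclotomic polynomial is irreducible over $\mathbf F_\ell$. Hence $\dim V_{x_i}\geq p-1$. Since $\operatorname{Sw}V_{x_i}\geq1$, we obtain $\mu(x_i)\geq p$. Lemma 2.2.1 then gives $\mu(x)\geq p+1$.

Let $p=2$. The Hessian matrix at a critical point is alternating. If $n$ is odd, it is degenerate, so every $x_i$ has Milnor number at least $2$ and $\mu(x)\geq4$. If $n$ is even, the Hessian at a point with $\mu(x_i)\geq2$ has corank at least $2$. Two of the $n$ generators of the Jacobian ideal can then be chosen in the square of the maximal ideal. This gives $\mu(x_i)\geq4$. ∎

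**Corollary 4.2.2.** *Let $M$ be a connected normal noetherian scheme with function field of characteristic $0$. Let $f$ be a function on a smooth $M$-scheme of relative dimension $n\geq1$. If its relative critical scheme $Z$ is finite over $M$ and $f$ vanishes on $Z_{\rm red}$, then $Z_{\rm red}\to M$ is étale.*

*Proof.* We may assume that $M$ is strictly local, and replace $Z$ by a connected component. Locally $Z$ is defined by $n$ equations and has finite fibers, so it is flat over $M$.

If $M$ is the spectrum of a field, the assertion is clear. Otherwise, choose a morphism $T\to M$ from a complete trait with algebraically closed residue field, preserving the closed and the generic points. Theorem 4.2.1.1 shows that the geometric generic fiber of $Z$ has exactly one point. Since the function field has characteristic $0$, the finite morphism $Z_{\rm red}\to M$ is birational. It is an isomorphism because $M$ is normal. ∎

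### 4.3 Examples

Let $O=k[[t]]$, with $k$ of characteristic $p>0$. The first two examples use the familiar fact that $p$-th powers behave as constants under differentiation.

**Example 4.3.1.** For odd $p$, take
$$f=v^p(v-t)^2,\qquad \partial_vf=2v^p(v-t).$$
The critical point of $f_k=v^{p+2}$ has Milnor number $p+1$. It splits into the points $0$ and $t$, both with critical value $0$. Adding a nondegenerate quadratic form in new variables gives an example in every dimension.

For $p=2$, take $f=v^2(v-t)^3$. Then $\partial_vf=v^2(v-t)^2$, and the same splitting occurs with $\mu(x)=4$.

Thus the bounds in Theorem 4.2.1.2 are attained. In both cases, the original point $x$ and the point $v=t$ are tame. So tameness of $x$ alone does not prevent splitting, and the equality of Swan conductors cannot be dropped from Theorem 4.1.1.2.

**Example 4.3.2.** Let $h\in O[v_1,\dots,v_n]$ be any polynomial such that $h_k$ vanishes at the origin and has an isolated critical point there. Put
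$$f=(1+u)(u^p+h).$$
Where $1+u$ is invertible, the critical scheme of $f$ is defined by $dh=0$ and $u^p=-h$. Thus $f$ is concentrated at the origin, and its nearby critical points correspond bijectively to those of $h$. In particular, $r$ can be arbitrarily large.

Near the origin, the hypersurface $f=0$ is universally homeomorphic to an open subset of $\mathbf A^n_O$. It has no vanishing cycles, so (2.3.4) gives equality of the Swan conductors. Hence the tameness of $x_1$ cannot be dropped from Theorem 4.1.1.2 either.

**Example 4.3.3.** Let $p\neq2$. Let $\mathcal F_0$ be the direct sum of the shifted constant sheaves on the $m$ coordinate axes of $\mathbf A^m_k$, and let $f=\sum_j(v_j-t)^2$. Each axis contains one nearby characteristic point, which is tame and has value $(m-1)t^2$. The singular support has $m$ branches at $df_k(0)$. So the bound in Theorem 4.1.1.3 is attained.

## References

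[A] N. A'Campo, *Le nombre de Lefschetz d'une monodromie*, Indag. Math. 35 (1973), 113–118.

[Be] A. Beilinson, *Constructible sheaves are holonomic*, Selecta Math. 22 (2016), 1797–1819.

[BBD] A. Beilinson, J. Bernstein and P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[D1] P. Deligne, *La formule de Milnor*, SGA 7 II, Exposé XVI, Lecture Notes in Math. 340.

[D2] P. Deligne, *Théorèmes de finitude en cohomologie $\ell$-adique*, SGA 4½, Lecture Notes in Math. 569.

[Ga] A. M. Gabrielov, *Bifurcations, Dynkin diagrams, and modality of isolated singularities*, Funct. Anal. Appl. 8 (1974), 94–98.

[GLN] R. Giménez Conejero, Lê Dũng Tráng and J. J. Nuño-Ballesteros, *Thom condition and monodromy*, RACSAM 117 (2023).

[Gr] G.-M. Greuel, *Singularities in positive characteristic*, arXiv:1711.03453.

[HH] M. Hochster and C. Huneke, *Indecomposable canonical modules and connectedness*, Contemp. Math. 159 (1994), 197–208.

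[I] L. Illusie, *Autour du théorème de monodromie locale*, Astérisque 223 (1994), 9–57.

[Lau] G. Laumon, *Semi-continuité du conducteur de Swan (d'après P. Deligne)*, Astérisque 82–83 (1981), 173–219.

[Laz] F. Lazzeri, *A theorem on the monodromy of isolated singularities*, Astérisque 7–8 (1973), 269–275.

[Lê] Lê Dũng Tráng, *Une application d'un théorème d'A'Campo à l'équisingularité*, Indag. Math. 35 (1973), 403–409.

[LZ] Q. Lu and W. Zheng, *Categorical traces and a relative Lefschetz–Verdier formula*, Forum Math. Sigma 10 (2022).

[O] F. Orgogozo, *Modifications et cycles proches sur une base générale*, Int. Math. Res. Not. (2006).

[S] T. Saito, *The characteristic cycle and the singular support of a constructible sheaf*, Invent. Math. 207 (2017), 597–695.

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224.

[SGA2] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux*, North-Holland, 1968.
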